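\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\VMO}{\operatorname{VMO}_{\rm loc}}
\newcommand{\supp}{\operatorname{supp}}
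\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[A Balian-Low Theorem for Wavelet Riesz Bases]{A Balian-Low Theorem for Wavelet Riesz Bases and Its Converse in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the real expansive matrices that admit a wavelet Riesz basis with finitely many well-localized generators. The only obstruction is the order of one element in an abelian group attached to the dilation. This order divides the number of generators whenever their Fourier transforms have vanishing mean oscillation and mild decay, and each of its large multiples is attained by smooth compactly supported generators.
\end{abstract}

\maketitle

\section{Introduction}

Theorems of Balian-Low type say that certain bases cannot be generated by functions which are concentrated in both time and frequency. For wavelets, the presence of such an obstruction depends on the arithmetic of the dilation. Let $A$ be a real $d\times d$ matrix which is \emph{expansive}, i.e., all of its eigenvalues have modulus greater than one. For $\Psi=(\psi^1,\dots,\psi^L)$ in $L^2(\R^d)$ put
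$$
\calW(A,\Psi)=\big\{|\det A|^{j/2}\psi^l(A^jx-k) : j\in\Z,\ k\in\Z^d,\ 1\le l\le L\big\}.
$$
Other translation lattices reduce to $\Z^d$ when $A$ is replaced by a similar matrix. We call $\psi$ \emph{well localized} if both $\psi$ and $\wh\psi$ are $O(|x|^{-s})$ at infinity for some $s>d$. On the line, a question of Daubechies \cite{d} has the following answer.

\begin{thm}[\cite{a1,b1}]\label{t:classical}
Let $d=1$ and $a>1$. There is an orthonormal basis $\calW(a,\Psi)$ with finitely many well-localized generators if and only if $a$ is rational.
\end{thm}

Bownik and Rzeszotnik \cite[Problem 3.4]{br} ask which expansive matrices admit well-localized orthonormal wavelets in higher dimensions. We solve the Riesz basis form of this problem for all $d$ and all $A$. For scalar matrices the answer reads as follows.

\begin{thm}\label{t:simple}
Let $a>1$. There is a Riesz basis $\calW(aI,\Psi)$ of $L^2(\R^d)$ with finitely many well-localized generators if and only if $a$ is algebraic and no product of $d$ Galois conjugates of $a$, repetitions allowed, equals $1$.
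\end{thm}

For example, the golden ratio is an admissible dilation in $\R^d$ exactly when $d$ is not divisible by $4$.

Earlier work concerns bases which are orthonormal or whose dual is again a wavelet system. Chui and Shi \cite{cs} excluded well-localized orthonormal wavelets on the line when all powers $a^j$, $j\ge1$, are irrational. For integer matrices, the wavelet dimension function shows that $|\det A|-1$ divides the number of well-localized generators of an orthonormal basis, see \cite{a2,br}. The strongest published result in higher dimensions that we know is due to Bownik \cite{b2}. He constructs orthonormal wavelets with $\wh{\psi^l}\in C_c^\infty$ for all rational matrices, and proves that such wavelets force $A$ to be rational if their space of negative dilates is shift invariant. As noted in \cite[Section 2.2]{br}, the dimension function is not available for general Riesz wavelets.

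To state our results, let $B=A^T$, let $e_1,\dots,e_d$ be the standard basis, and put
$$
\Gamma_j=B^j\Z^d,\qquad M=\sum_{j\in\Z}\Gamma_j\subset\R^d .
$$
On the exterior power $\ext^dM$ of the abelian group $M$ consider the automorphism
$$
\beta(m_1\wedge\dots\wedge m_d)=\sgn(\det B)\,Bm_1\wedge\dots\wedge Bm_d
$$
and the element $\omega=e_1\wedge\dots\wedge e_d$. We define
\begin{equation}\label{e:LA}
L(A)=\text{the order of $\omega$ in }\ \ext^dM\big/(\beta-1)\ext^dM ,
\end{equation}
which is a positive integer or $\infty$. Our first main result is the obstruction. The space $\VMO$, recalled in Section \ref{s:prelim}, contains all continuous functions.

\begin{thm}\label{t:obstruction}
Let $\calW(A,\Psi)$ be a Riesz basis of $L^2(\R^d)$ with $L$ generators. Suppose that $\wh{\psi^l}\in\VMO(\R^d)$ and, for some $C,\delta>0$,
\begin{equation}\label{e:decay}
|\wh{\psi^l}(\xi)|\le C\min\{|\xi|^\delta,|\xi|^{-d/2-\delta}\}\quad\text{a.e.},\qquad l=1,\dots,L.
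\end{equation}
Then $L(A)$ is finite and divides $L$. In particular, this conclusion holds if the generators are well localized.
\end{thm}

The second is its converse.

\begin{thm}\label{t:existence}
If $L(A)<\infty$, then for every sufficiently large multiple $L$ of $L(A)$ there is a Riesz basis $\calW(A,\Psi)$ of $L^2(\R^d)$ with $L$ generators such that all $\wh{\psi^l}\in C_c^\infty(\R^d\setminus\{0\})$. There is also one with all $\psi^l\in C_c^\infty(\R^d)$.
\end{thm}

Thus $A$ admits a well-localized wavelet Riesz basis if and only if $L(A)<\infty$. The next statement, which contains Theorem \ref{t:simple}, evaluates this condition in several cases.

\begin{cor}\label{c:examples}
Let $A$ be expansive.
\begin{enumerate}
\item[(a)] If $A$ is rational, then $L(A)<\infty$. If $A$ is integral, then $L(A)=|\det A|-1$.
\item[(b)] Let $A=\diag(a_1,\dots,a_d)$ with $a_i>1$. Then $L(A)<\infty$ if and only if all $a_i$ are algebraic and $b_1\cdots b_d\ne1$ whenever each $b_i$ is a conjugate of $a_i$.
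\item[(c)] If the entries of $A$ are algebraically independent, then $L(A)=\infty$. Hence almost no $A$ admits a well-localized wavelet Riesz basis.
\item[(d)] If $d=2$, $\det A>0$ and $A$ is not scalar, then $A$ is similar to a matrix $A'$ with $L(A')=1$.
\end{enumerate}
\end{cor}

By (d), a planar dilation with the eigenvalues $e$ and $\pi$ has smooth compactly supported Riesz wavelets for a suitable lattice. By (b), it has none for the lattices spanned by eigenvectors. Theorem \ref{t:obstruction} applies in particular to orthonormal bases, but we do not decide when the bases in Theorem \ref{t:existence} can be chosen orthonormal (cf.\ Problem \ref{prob}).

The idea behind Theorem \ref{t:obstruction} is taken from the subspace Balian-Low theorem of Caragea, Lee, Pfander and Philipp \cite[Proposition 3.6]{clpp}, which builds on Gautam \cite{g}. There, a symmetry gives an equation for a winding number, integrality turns it into a divisibility relation, and averaging over small cubes extends the argument to VMO functions. Here the symmetry is the dilation, and the winding number takes its values in $\ext^dM$. This invariant is familiar from gap labelling \cite{be,c}. The construction uses projections of Rieffel's type \cite{r}, the nested projections of \cite{b2}, and a form of Higman's linearization trick \cite{h}.

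Section \ref{s:prelim} fixes notation and defines the winding number. In Section \ref{s:thin} we develop a calculus of operators which act on a small portion of a large frequency region. The main results are proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

We work on the Fourier side, write $L^2=L^2(\R^d)$, and identify bounded functions with multiplication operators. Put
$$
U_mf=f(\cdot-m),\qquad Df=|\det B|^{-1/2}f(B^{-1}\cdot),\qquad \alpha(X)=DXD^* .
$$
Then $\alpha(fU_m)=f(B^{-1}\cdot)U_{Bm}$. With $\epsilon_k(\xi)=e^{-2\pi i\langle k,\xi\rangle}$, the Fourier transform of $\calW(A,\Psi)$ is the system $\{D^j\epsilon_k\wh{\psi^l}\}$. The \emph{support} of an operator $X$ is the smallest closed set $Z$ with $X=\one_ZX\one_Z$. We say that $X$ \emph{equals $1$ on} $O$ if $X\one_O=\one_OX=\one_O$. Projections are always orthogonal.

Let $\calP$ be the $*$-algebra of finite sums $\sum_{m\in M}f_mU_m$ with $f_m\in C_c^\infty(\R^d)$. A lattice is a discrete subgroup of $\R^d$ of full rank. Given a lattice $\Lambda\subset M$, we call an element of $\calP$ \emph{$\Lambda$-periodic} if only $m\in\Lambda$ occur in it. Such an operator acts on the fibers $\ell^2(\xi+\Lambda)$, and a $\Lambda$-periodic projection $Q$ defines a smooth vector bundle over $\R^d/\Lambda$. We call $Q$ \emph{free of rank $r$} if this bundle is trivial of rank $r$. This means that there is a \emph{frame} $F_1,\dots,F_r\in C_c^\infty(\R^d)$ with
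$$
\sum_{\lambda\in\Lambda}(F_i\ol{F_k})(\cdot+\lambda)=\delta_{ik},\qquad Q=\sum_{i=1}^r\sum_{\lambda\in\Lambda}F_iU_\lambda\ol{F_i}.
$$

\begin{lem}\label{l:free}
The following statements hold.
\begin{enumerate}
\item[(a)] A free $\ell\Lambda$-periodic projection of rank one is free of rank $\ell^d$ as a $\Lambda$-periodic projection.
\item[(b)] Let $Q'\le Q$ and $E$ be free $\Lambda$-periodic projections with $E\perp Q-Q'$ and $\rank E=d$. Then $Q-Q'+E$ is free.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $F$ is the given frame, use the functions $\ell^{-d/2}\chi F$, where $\chi$ runs through representatives of the characters of $\R^d/\ell\Lambda$ modulo those of $\R^d/\Lambda$. (b) A stably trivial complex vector bundle of rank at least $d$ over a $d$-dimensional complex is trivial \cite[Chapter 9]{hu}.
\end{proof}

For an integer $\ell\ge1$ fix a smooth function $f_\ell\ge0$, supported in $[-\frac18,\ell+\frac18]$, with $\sum_{k\in\Z}f_\ell(\cdot+k\ell)^2=1$. Use a basis of $\Lambda$ as coordinates. The $\ell\Lambda$-periodic projection with the frame $\prod_if_\ell(\xi_i)$ is supported in $[-\frac18,\ell+\frac18]^d$ and equals $1$ on $(\frac18,\ell-\frac18)^d$. We call it, and each of its translates, a \emph{$\Lambda$-box of side $\ell$}. It is a free $\Lambda$-periodic projection of rank $\ell^d$.

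A locally integrable function $f$ belongs to $\VMO$ if its mean oscillation $|I|^{-1}\int_I|f-f_I|$ tends to zero with the side of the cube $I$, uniformly for $I$ in bounded sets. Here $f_I$ is the mean of $f$ over $I$. The bounded functions in $\VMO$ form an algebra that is invariant under affine changes of variables \cite[Lemmas 3.3 and 3.8]{clpp}. Let $\calA$ be the $C^*$-algebra generated by the operators $fU_m$, where $m\in M$ and $f\in\VMO$ is bounded and compactly supported. For the $K$-theory used below we refer to \cite{bl}.

\begin{lem}\label{l:winding}
There is a homomorphism $c:K_0(\calA)\to\ext^dM$ such that $c\circ\alpha_*=\beta\circ c$ and $c[Q]=\omega$ for the $\Z^d$-box $Q$ of side $1$.
\end{lem}
\begin{proof}
Let $\calA_0$ be the closure of $\calP$. For $r>0$ let $\mathcal E_r(X)$ be the mean of $U_tXU_t^*$ over $t\in[-r/2,r/2]^d$. The maps $\mathcal E_r:\calA\to\calA_0$ are $*$-linear contractions, norm continuous in $r$, and $\mathcal E_r(fU_m)=f_{[r]}U_m$, where $f_{[r]}(\xi)$ is the mean of $f$ over the cube of side $r$ centered at $\xi$. We have
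$$
|(fg)_I-f_Ig_I|\le\|g\|_\infty|I|^{-1}\int_I|f-f_I| .
$$
Moreover, the means of $f$ over two concentric parallelepipeds of fixed shapes and size $r$ differ by at most a constant times the mean oscillation of $f$ on a concentric cube of side $O(r)$. By density it follows that, as $r\to0$,
$$
\|\mathcal E_r(XY)-\mathcal E_r(X)\mathcal E_r(Y)\|\to0,\qquad\|\mathcal E_r(\alpha X)-\alpha\mathcal E_r(X)\|\to0\qquad(X,Y\in\calA).
$$
Also $\mathcal E_r(X)\to X$ for $X\in\calA_0$. Thus $(\mathcal E_r)$ is an asymptotic morphism \cite[Section 25.1]{bl}. It induces a map $K_0(\calA)\to K_0(\calA_0)$ which commutes with $\alpha_*$ and fixes $[Q]$. So it suffices to define $c$ on $K_0(\calA_0)$.

Conjugation by modulations implements a dense subgroup of the dual action of $\wh M$ on $\calA_0$. Hence $\calA_0$ is a faithful representation of the crossed product $C_0(\R^d)\rtimes M$. Let $M$ act on $\R^d\times[0,1]$ by $(\xi,t)\mapsto(\xi+tm,t)$. The evaluation maps $C_0(\R^d\times[0,1])\to C_0(\R^d)$ at $t=0$ and $t=1$ are equivariant and are isomorphisms in $K$-theory. They remain isomorphisms after taking crossed products by $\Z^k$, by the Pimsner-Voiculescu sequence \cite[Theorem 10.2.1]{bl} and the five lemma. Passing to the inductive limit, the same holds for $M$. Together with Bott periodicity this gives
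$$
K_0(\calA_0)\cong K_0\big(C_0(\R^d)\otimes C^*(M)\big)\cong K_d(C^*(M))\cong\bigoplus_{k\equiv d\ (2)}\ext^kM .
$$
The last isomorphism is the natural description of the $K$-theory of a torus as an exterior algebra, extended to inductive limits. Let $c$ be the component of degree $d$.

The deformation commutes with $(\xi,m)\mapsto(B\xi,Bm)$, and $B$ multiplies the Bott element by $\sgn\det B$. Hence $c\alpha_*=\beta c$. The construction is also compatible with the inclusion $\Z^d\subset M$ and with tensor products. For $d=1$, the box of side $1$ generates $K_0(C_0(\R)\rtimes\Z)\cong K^0(\R/\Z)\cong\Z$, so it is mapped to $\pm e_1$. Therefore $c[Q]=\pm\omega$, and we change the sign of $c$ if necessary.
\end{proof}

\section{Thin Operators and Solid Projections}\label{s:thin}

In this section, sets, operators and ranks depend on a parameter $N\to\infty$, and $n=\lfloor N^{1/d}\rfloor$. All statements are meant for sufficiently large $N$. Constants, lattices and objects called \emph{fixed} do not depend on $N$.

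\begin{defn}
(a) A set is \emph{thin} if it lies in a ball of radius $O(n)$ about $0$ and can be covered by $o(N)$ unit balls.

(b) A family of vectors in $M$ is \emph{moderate} if there are fixed $J$ and $C$ such that each of them has the form $\sum_{|j|\le J}\gamma_j$ with $\gamma_j\in\Gamma_j$ and $|\gamma_j|\le Cn$.

(c) A \emph{block} is an operator
\begin{equation}\label{e:block}
X=\sum_{\mu,\nu=1}^rU_{p_\mu}f_{\mu\nu}U_{-q_\nu},\qquad r=o(N),
\end{equation}
where the $p_\mu,q_\nu$ are moderate and the $f_{\mu\nu}$ are smooth and supported in a fixed ball. By $\calJ$ we denote the algebra generated by the blocks. Thus an element of $\calJ$ is a sum of a fixed number of products of fixed length.
\end{defn}

No uniform bound on norms is required, since in the end we use one value of $N$ at a time. The algebra $\calJ$ is invariant under adjoints, under $\alpha^{\pm1}$, and under multiplication by smooth functions. Its elements have thin support. Two projections $e,e'\in\calJ$ are \emph{equivalent} if $V^*V=e$ and $VV^*=e'$ for some $V\in\calJ$.

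\begin{lem}\label{l:thin}
Let $\Lambda\subset M$ be a lattice.
\begin{enumerate}
\item[(a)] Every $\Lambda$-periodic operator with thin support is a block.
\item[(b)] Let $b$ be a fixed ball. Every projection $e\in\calJ$ is equivalent to one that is supported in $nb$ and dominated by a free $\Gamma_0$-periodic projection with thin support.
\item[(c)] Free $\Lambda$-periodic projections with thin support and equal rank are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Multiply the operator from the left by a smooth partition of unity $\sum_{\lambda\in\Lambda}\varphi(\cdot-\lambda)$. This gives \eqref{e:block} with $p_\mu,q_\nu\in\Lambda$ at bounded distance from the support. There are $o(N)$ such vectors, and they are moderate.

(b) Choose $o(N)$ smooth functions $\varphi_\nu\ge0$, supported in balls of radius $2$, with $\sum\varphi_\nu^2=1$ on $\supp e$. Choose $\gamma_\nu\in\Z^d$ which move these balls into $nb$, to places so far apart that disjoint $\Gamma_0$-boxes of a fixed side equal $1$ on them. With $G=\sum U_{\gamma_\nu}\varphi_\nu$, the operator $Ge$ is an equivalence from $e$ to $GeG^*$.

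(c) If $(F_i)$ and $(F_i')$ are frames, use $V=\sum_{i,\lambda}F_i'U_\lambda\ol{F_i}$ and (a).
\end{proof}

By (b), equivalence classes can be added by choosing orthogonal representatives. Let $\calK$ be the Grothendieck group of this monoid. Let $\calZ$ and $\calZ_0$ be the groups of integer sequences that are $O(N)$ and $o(N)$, respectively, modulo finitely supported sequences. The class in (c) depends additively on the rank, so it defines a homomorphism $\theta_\Lambda:\calZ_0\to\calK$. If $Q'\le Q$ are free $\Lambda$-periodic projections and $Q-Q'\in\calJ$, then Lemma \ref{l:free}(b) gives
\begin{equation}\label{e:difference}
[Q-Q']=\theta_\Lambda(\rank Q-\rank Q').
\end{equation}

Next we assign classes to projections which equal $1$ on most of their support.

\begin{defn}
A projection $P\in\calP$ is \emph{solid} if $P-\varphi\in\calJ$ for a smooth function $\varphi$ that is supported in a ball of radius $O(n)$ about $0$ and takes only the values $0$ and $1$ outside a closed thin set $Z$. If $Z$ is chosen to contain $\supp(P-\varphi)$, we call $O=\{\varphi=1\}\setminus Z$ a \emph{core} of $P$. A \emph{$\Lambda$-filler} of $P$ is a free $\Lambda$-periodic projection $Q\le P$ with $P-Q\in\calJ$.
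\end{defn}

A core is open, its boundary is thin, and $P$ equals $1$ on it. Solid projections whose difference lies in $\calJ$ have a common core. Fillers and projections in $\calJ$ are solid, and solidity is preserved by $\alpha$, by orthogonal sums and by differences of nested projections.

\begin{lem}\label{l:filler}
Let $P$ be solid with core $O$. If $\ell\to\infty$ slowly enough, then $P$ has a $\Lambda$-filler $Q$ consisting of disjoint $\Lambda$-translates of one $\Lambda$-box of side $\ell$, all supported in $O$. Moreover, $|\R^d/\Lambda|\rank Q=|O|+o(N)$.
\end{lem}
\begin{proof}
Take those translates of the box by $(\ell+1)\Lambda$ that are supported in $O$. Their sum $Q$ is solid by Lemma \ref{l:thin}(a). The part of $O$ on which $Q$ is not $1$ is contained in two sets. One is an $O(\ell)$-neighborhood of $\partial O$, which is thin if $\ell$ grows slowly. The other consists of the layers between the boxes and is covered by $O(N/\ell)$ unit balls. Both claims follow.
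\end{proof}

Define
$$
\wh\calK=(\calK\oplus\calZ)\big/\{(\theta_{\Gamma_0}(r),-r):r\in\calZ_0\}.
$$
Then $\calK$ embeds in $\wh\calK$ as the kernel of the \emph{volume} map $(k,r)\mapsto r\bmod o(N)$. For a solid projection $P$ with $\Gamma_0$-filler $Q$ put
$$
[P]=([P-Q],\rank Q)\in\wh\calK .
$$
Two fillers dominate a third one, by Lemma \ref{l:filler} applied to a common core. So \eqref{e:difference} shows that $[P]$ does not depend on $Q$. The class is additive on orthogonal sums, agrees with the previous one on $\calJ$, and has the volume $|O|+o(N)$.

\begin{lem}\label{l:class}
The following statements hold.
\begin{enumerate}
\item[(a)] If $P$ is solid and $W\in1+\calJ$ is unitary, then $[WPW^*]=[P]$.
\item[(b)] The class of a solid free $\Lambda$-periodic projection depends only on its rank. It defines an extension $\theta_\Lambda:\calZ\to\wh\calK$ of $\theta_\Lambda$.
\item[(c)] The map $\alpha$ induces an endomorphism of $\wh\calK$ with $\alpha[P]=[\alpha P]$ for solid $P$. In particular, $\alpha\theta_\Lambda=\theta_{B\Lambda}$.
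\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose the filler $Q$ supported away from $\supp(W-1)$. It is also a filler of $WPW^*$, and $W(P-Q)\in\calJ$ is an equivalence between the two remainders.

(b) Every rank $r\ge0$ in $\calZ$ occurs: use disjoint boxes of side $\lfloor\sqrt n\rfloor$ and $o(N)$ boxes of side $1$. Let $Q$ and $Q'$ have the same rank. Lemma \ref{l:filler} provides $\Lambda$-fillers $Q_1$ and $Q_1'$ made of translates of the same box. After discarding $o(N/\ell^d)$ boxes we may assume that their numbers agree. By \eqref{e:difference} it remains to show that $[Q_1]=[Q_1']$.

Let $\lambda_\nu\in\Lambda$ move the $\nu$-th box of $Q_1$ to that of $Q_1'$. Put $G=\sum U_{\lambda_\nu}\chi_\nu$, where $\chi_\nu$ is a cutoff function which equals $1$ on the $\nu$-th box and is supported close to it. Let $Q_2$ be a $\Gamma_0$-filler of $Q_1$ from Lemma \ref{l:filler}. Each of its boxes lies in a single box of $Q_1$. Hence $GQ_2G^*$ is a free $\Gamma_0$-periodic projection of the same rank as $Q_2$. Let $\varphi$ be smooth with thin support and equal to $1$ on $\supp(Q_1-Q_2)$. Then $G\varphi$ is a block by Lemma \ref{l:thin}(a). So $G(Q_1-Q_2)=G\varphi(Q_1-Q_2)\in\calJ$ is an equivalence from $Q_1-Q_2$ to $Q_1'-GQ_2G^*$, and the claim follows. Additivity in $r$ is seen by using disjoint supports.

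(c) Put $\alpha(k,r)=\alpha k+\theta_{\Gamma_1}(r)$. This is well defined because $\alpha\theta_{\Gamma_0}=\theta_{\Gamma_1}$ on $\calZ_0$. If $Q$ is a $\Gamma_0$-filler of $P$, then $[\alpha P]=[\alpha(P-Q)]+\theta_{\Gamma_1}(\rank Q)=\alpha[P]$.
\end{proof}

The following lemma is the point of working with thin operators. It realizes a relation between projections of rank $N$ by an operator that acts on only $o(N)$ unit cells.

\begin{lem}\label{l:add}
Let $m_1,\dots,m_{d-1}\in M$ span a hyperplane, and let $m,m'\in M$ lie strictly on the same side of it. Let $\Lambda$, $\Lambda'$, $\Lambda''$ be generated by $m_1,\dots,m_{d-1}$ together with $m$, $m'$, $m+m'$, respectively. Then
$$
\theta_{\Lambda''}(N)=\theta_\Lambda(N)+\theta_{\Lambda'}(N).
$$
\end{lem}
\begin{proof}
Use coordinates $(u,t)\in\R^{d-1}\times\R$ in which the $m_i$ are the standard basis of $\R^{d-1}$. Let $\tau,\tau'>0$ be the $t$-coordinates of $m,m'$, and fix $0<\varepsilon<\min\{\tau,\tau'\}/2$. Choose smooth functions $s_+,s_-\ge0$ with $s_+^2+s_-^2=1$ such that $s_+(t)=0$ for $t\le-\varepsilon/4$ and $s_+(t)=1$ for $t\ge\varepsilon/4$. Put $h_{a,b}(t)=s_+(t-a)s_-(t-b)$ and $g(u)=\prod_if_n(u_i)$. Let $Q,Q',Q''$ be the rank one projections for the lattices $n\Lambda,n\Lambda',n\Lambda''$ with the frames
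$$
g\,h_{-\varepsilon/2,\;n\tau-\varepsilon/2},\qquad g\,h_{n\tau+\varepsilon/2,\;n(\tau+\tau')+\varepsilon/2},\qquad g\,h_{0,\;n(\tau+\tau')} .
$$
They are solid, and they are free of rank $n^d$ for $\Lambda,\Lambda',\Lambda''$. The first two have disjoint supports.

Let $\mathbb T=\R^{d-1}/n\Z^{d-1}$. Multiplication by $g$ is an isometry $\iota:L^2(\mathbb T\times\R)\to L^2$ whose range contains the ranges of all three projections. We may therefore regard them as operators on $L^2(\mathbb T\times\R)$. Consider the strip $\mathbb T\times(-\varepsilon,\varepsilon)$ and its translates by $nm$ and $n(m+m')$. Outside these three disjoint strips, $Q+Q'$ and $Q''$ are the same multiplication operator. Identify the strips with each other by the translations. On them, $Q+Q'$ and $Q''$ are given by two smooth paths of rank two projections in $\C^3$, parametrized by $t\in(-\varepsilon,\varepsilon)$. Both paths equal $\diag(0,1,1)$ near $-\varepsilon$ and $\diag(1,1,0)$ near $\varepsilon$.

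There is a smooth path $w(t)\in U(3)$, equal to the identity near both ends, which conjugates the first path into the second. Indeed, lifting the paths gives such a $w$ that is the identity near $-\varepsilon$. Its value near $\varepsilon$ lies in the connected group $U(2)\times U(1)$ and can be deformed there to the identity. Put $W=1+\iota(w-1)\iota^*$. Each of the nine entries of $w-1$ contributes an operator that is periodic for one of the three lattices and whose support is covered by $O(n^{d-1})$ unit balls. Hence $W\in1+\calJ$, and $W(Q+Q')W^*=Q''$. Lemma \ref{l:class} gives the assertion with $n^d$ in place of $N$.

The same construction with $n=1$ gives a fixed partial isometry in $\calP$ between the corresponding projections of rank one. The sum of $N-n^d=o(N)$ disjoint $\Z^d$-translates of it is a block. This proves the assertion with $N-n^d$ in place of $N$. Adding the two identities finishes the proof.
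\end{proof}

\begin{prop}\label{p:Theta}
There is a homomorphism $\Theta:\ext^dM\to\wh\calK$ with $\alpha\Theta=\Theta\beta$ and $\Theta(\omega)=(0,N)$. The volume of $\Theta(x)$ is $N\det x+o(N)$, where $\det:\ext^dM\to\R$ is induced by the determinant.
\end{prop}
\begin{proof}
For $m_1,\dots,m_d\in M$ linearly independent over $\R$ put
$$
\vartheta(m_1,\dots,m_d)=\sgn\det(m_1,\dots,m_d)\cdot\theta_{\Z m_1+\dots+\Z m_d}(N).
$$
This function is antisymmetric, odd in each variable, and unchanged when one variable is added to another. It is additive in each variable whenever the three tuples involved are independent. This follows from Lemma \ref{l:add}, because two of the vectors $m,m',-m-m'$ lie on the same side of the hyperplane.

We extend $\vartheta$ to all tuples. Note that $M\supset\Z^d$ is not covered by finitely many proper affine subspaces. Suppose that $f$ is defined on $M\setminus H$, for a proper subspace $H$, and is additive wherever this makes sense. Then $f(m+g)-f(g)$ does not depend on $g$, provided that $g,m+g\notin H$. To see this, compare with a generic $g'$, for which
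$$
f(m+g)+f(g')=f(m+g+g')=f(m+g')+f(g).
$$
This difference is the unique extension of $f$ to a homomorphism on $M$. We apply this to the variables $m_1,\dots,m_d$ in turn, with $H=\operatorname{span}\{m_{i+1},\dots,m_d\}$ in the $i$-th step. After that step, $\vartheta$ is defined whenever $m_{i+1},\dots,m_d$ are independent. Additivity in the other variables persists, as one sees by using a common generic $g$.

We obtain a multi-additive map on $M^d$, which is antisymmetric by uniqueness. Hence $\vartheta(m,m,m_3,\dots,m_d)$ is additive in each of $m,m_3,\dots,m_d$. If these vectors are independent, it equals $\vartheta(m,m+g,m_3,\dots)-\vartheta(m,g,m_3,\dots)=0$. So it vanishes identically, and $\vartheta$ induces a homomorphism $\Theta$. The stated properties hold on wedges of independent vectors, by Lemmas \ref{l:filler} and \ref{l:class}, and these wedges generate $\ext^dM$.
\end{proof}

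The last result of this section factors the elements of $\calJ$ into periodic operators whose intermediate outputs lie in prescribed regions.

\begin{prop}\label{p:factor}
Let $\Omega=-\Omega$ be a fixed non-empty open set, let $Z$ be thin, and let $X\in\calJ$. Then $X$ is a sum of a fixed number of products $X_0X_1\cdots X_k$ with the following properties.
\begin{enumerate}
\item[(i)] $X_i$ is $\Gamma_{j_i}$-periodic, where $k\ge1$ and the $j_i$ are fixed, and $j_0=j_k=0$.
\item[(ii)] There are thin sets $Z_i$ with $X_{i-1}=X_{i-1}\one_{Z_i}$ and $X_i=\one_{Z_i}X_i$ for $1\le i\le k$.
\item[(iii)] The sets $B^{-j_i}Z_i$, taken over all $i\ge1$ and all the products, are pairwise disjoint subsets of $n\Omega\setminus Z$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to write a single block as one such product. Several blocks are then treated in succession, adding the sets already used to $Z$. In a product of blocks we merge the adjacent $\Gamma_0$-periodic factors.

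So let $X$ be as in \eqref{e:block}, with $\supp f_{\mu\nu}$ contained in the ball $b$ about $0$. Choose a smooth $\chi$ with $\chi=1$ on $b$ and $\supp\chi\subset2b$. A \emph{route} from $p$ to $q$ with scales $i_1,\dots,i_s$, where $i_1=i_s=0$, is a sequence $y_1,\dots,y_s$ with
$$
y_1\in p+\Gamma_0,\qquad y_t-y_{t-1}\in\Gamma_{i_t}\quad(2\le t\le s),\qquad y_s\in q+\Gamma_0 .
$$
Its \emph{footprints} are the sets $B^{-i_t}(y_t+2b)$. We claim that there are routes $(y^\nu_t)$ from each $q_\nu$ to $0$, and $(z^\mu_t)$ from $0$ to each $p_\mu$, with one fixed sequence of scales and with pairwise disjoint footprints in $n\Omega\setminus Z$.

Fix disjoint balls in $\Omega$ centered at four points $\pm\xi',\pm\xi''$, and fix a small $\eta>0$. Let $p,q$ be the ends of a required route, and write $q-p=\sum_{|j|\le J}\gamma_j$ with $\gamma_j\in\Gamma_j$ and $|\gamma_j|\le Cn$. Let $w_j\in\Gamma_j$ be a point nearest to $n(B^j\xi''-\xi')$. Each $\gamma_j$ is a sum of a fixed number of elements $\gamma\in\Gamma_j$ with $|\gamma|\le\eta n/2$, and we split each of these as $(w_j+\gamma)+(-w_j)$. Thus
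$$
q-p=\sum_{t=1}^{T}\delta_t,\qquad\delta_t\in\Gamma_{j(t)},\qquad\big|\delta_t-\sigma_tn(B^{j(t)}\xi''-\xi')\big|\le\eta n,
$$
with fixed $T$, fixed $j(t)$ and fixed signs $\sigma_t$. For $t=1,\dots,T$ choose
$$
y_{2t-1}\in p+\delta_1+\dots+\delta_{t-1}+\Gamma_0\quad\text{with}\quad|y_{2t-1}-\sigma_tn\xi'|\le\eta n,
$$
and put $y_{2t}=y_{2t-1}+\delta_t$. These points receive the scales $0$ and $j(t)$. If $\eta$ is small, their footprints lie in the $n$-fold dilates of the balls about $\sigma_t\xi'$ and $\sigma_t\xi''$. There are at least $cN$ candidates for $y_{2t-1}$, with a fixed $c>0$. The set $Z$ and the $o(N)$ footprints chosen earlier exclude only $o(N)$ of them, so a choice is possible. A last point $y_{2T+1}\in q+\Gamma_0$ is chosen near $n\xi'$ in the same way. This proves the claim.

Now apply the following operators, in this order:
\begin{gather*}
\sum_\nu U_{y^\nu_1}\chi U_{-q_\nu},\qquad\sum_\nu U_{y^\nu_t}\chi U_{-y^\nu_{t-1}}\quad(t=2,\dots,s),\qquad\sum_{\mu,\nu}U_{z^\mu_1}f_{\mu\nu}U_{-y^\nu_s},\\
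\sum_\mu U_{z^\mu_t}\chi U_{-z^\mu_{t-1}}\quad(t=2,\dots,s),\qquad\sum_\mu U_{p_\mu}\chi U_{-z^\mu_s}.
\end{gather*}
Each is periodic for the appropriate lattice. For the middle one this holds because $z_1^\mu,y_s^\nu\in\Gamma_0$. Since the footprints are disjoint, the product equals $X$. The sets $Z_i$ are the unions $\bigcup_\nu(y_t^\nu+2b)$ and $\bigcup_\mu(z_t^\mu+2b)$.
\end{proof}

\section{Proof of Theorems \ref{t:obstruction} and \ref{t:existence}}\label{s:proof}

Both proofs rest on the equation $(\beta-1)x=L\omega$. In the first, $x$ is the winding number of the orthogonal complement of the fine scales. In the second, we start from a solution $x$ and build a projection with this class.

\begin{proof}[Proof of Theorem \ref{t:obstruction}]
Let $c_1\le c_2$ be the Riesz bounds, and let $T_j:\ell^2(\Z^d)^L\to L^2$ be the synthesis operator of the functions $D^j\epsilon_k\wh{\psi^l}$ at scale $j$. By periodization,
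$$
S_j:=T_jT_j^*=\alpha^j\Big(\sum_l\sum_{m\in\Z^d}\wh{\psi^l}\,U_m\,\ol{\wh{\psi^l}}\Big),
$$
and for every bounded function $h$,
$$
\|hT_j\|^2\le\operatorname*{ess\,sup}_\xi\sum_l\sum_{m\in\Z^d}\big|h(B^j(\xi+m))\,\wh{\psi^l}(\xi+m)\big|^2 .
$$
Let $0\le\varphi_R\le1$ be smooth, equal to $1$ for $|\xi|\le R$ and to $0$ for $|\xi|\ge2R$. Since $\|B^{-j}\|$ decays geometrically as $j\to\infty$, condition \eqref{e:decay} gives
\begin{equation}\label{e:tails}
\sum_{j\ge0}\|\varphi_RT_j\|<\infty,\qquad\lim_{R\to\infty}\sum_{j<j_0}\|(1-\varphi_R)T_j\|=0\quad(j_0\in\Z).
\end{equation}
As $\varphi_RS_j\varphi_R\in\calA$, it follows that $S_j\in\calA$. It also follows that $S_+=\sum_{j\ge0}S_j$ satisfies $S_+\varphi_R\in\calA$. Hence $S_+$ belongs to the unital $C^*$-algebra
$$
\mathcal M=\{Y\in\mathcal B(L^2):Y\calA+\calA Y\subset\calA\},
$$
in which $\calA$ is an ideal. The spectrum of $S_+$ is contained in $\{0\}\cup[c_1,c_2]$, so the projection $P$ onto its kernel lies in $\mathcal M$.

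We show that $P\in\calA$. With $\varepsilon_R=\sum_{j<0}\|(1-\varphi_R)T_j\|$ we have
$$
c_1\|f\|^2\le\langle S_+f,f\rangle+\sum_{j<0}\|T_j^*f\|^2\le\langle S_+f,f\rangle+2c_2\|\varphi_Rf\|^2+2\varepsilon_R^2\|f\|^2 .
$$
For large $R$, the operator $H=S_++2c_2\varphi_R^2$ is therefore invertible in $\mathcal M$. Consequently $P=2c_2H^{-1}\varphi_R^2P\in\calA$.

The projection $\alpha P\ge P$ has as its range the orthogonal complement of the scales $j\ge1$. Let $Q$ be the $\Z^d$-box of side $1$, with frame $F$. Consider the row $X=(X_1,\dots,X_L)$ with $X_l=\sum_{m\in\Z^d}\wh{\psi^l}U_mF$. It maps the orthonormal basis of $(QL^2)^L$ formed by the functions $\epsilon_kF$ to the wavelets at scale $0$, and it vanishes on the orthogonal complement. By \eqref{e:tails}, its entries lie in $\calA$. The lower Riesz bound shows that $\alpha(P)X$ is bounded below on $(QL^2)^L$, and its range is that of $\alpha P-P$. Polar decomposition now gives
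$$
[\alpha P]-[P]=L[Q]\qquad\text{in }K_0(\calA).
$$
By Lemma \ref{l:winding}, $x=c[P]$ satisfies $(\beta-1)x=L\omega$. Hence $L(A)$ divides $L$.

Finally, let the generators be well localized. Then the $\wh{\psi^l}$ are H\"older continuous. For compactly supported $f$ and large $j$ we have $\|T_j^*f\|^2=\sum_l\int|f(\xi)\wh{\psi^l}(B^{-j}\xi)|^2\,d\xi$. These numbers are summable in $j$, so $\wh{\psi^l}(0)=0$. Thus \eqref{e:decay} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:existence}]
Choose $x\in\ext^dM$ with $(\beta-1)x=L(A)\omega$. Then $(|\det B|-1)\det x=L(A)$, so $\det x>0$. We use the conventions of Section \ref{s:thin} and put $L=L(A)N$. The plan is as follows. We first decompose $L^2$ into the dilates of one solid projection whose class is that of $L$ generators. This gives a unitary analysis operator which is periodic up to an element of $\calJ$. We then remove the non-periodic part by means of Proposition \ref{p:factor}.

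\smallskip
\emph{Step 1: Nested projections.} This step follows the construction in \cite{b2}. The quadratic form $q(\xi)=\sum_{j\ge0}|B^{-j}\xi|^2$ satisfies $q(B^{-1}\xi)<q(\xi)$ for $\xi\ne0$. The same is true for a nearby form with rational coefficients. Let $S$ be the open ellipsoid of that form with $|S|=\det x$, so that $\ol S\subset BS$. The form has an orthogonal basis in $\Z^d$. In the coordinates given by this basis, $S$ is invariant under all changes of signs.

On the line, let $y_k$ be the $\Z$-box of side $k$ centered at $0$, and let $y_0=0$. Then $y_k\le y_{k+1}$. The projections $z_k=y_k-y_{k-1}$, $k\ge1$, sum to the identity, and $z_k$ is supported within distance $1$ of $\pm k/2$. In the above coordinates put
$$
P_0=\sum_{(k_1/2,\dots,k_d/2)\in nS}z_{k_1}\otimes\dots\otimes z_{k_d}.
$$
This is a $\Gamma_0$-periodic projection. By the symmetry of $S$, it agrees with $\one_{nS}$ outside a layer of bounded width around $n\partial S$. So $P_0$ is solid, with volume $N\det x+o(N)$.

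\smallskip
\emph{Step 2: Adjusting the class.} By Proposition \ref{p:Theta}, $\Theta(x)-[P_0]$ has volume zero. Hence it equals $[Y_+]-[Y_-]$ for projections $Y_\pm\in\calJ$. Put $\Omega=BS\setminus\ol S$ and fix closed balls $b_+\subset\Omega$ and $b_-\subset B^{-1}\Omega$ with $b_+\cap Bb_-=\emptyset$. By Lemma \ref{l:thin}(b) we may assume that $\supp Y_\pm\subset nb_\pm$. Then $P=P_0+Y_+-Y_-$ is a solid projection with $[P]=\Theta(x)$, and $\alpha P$ equals $1$ on $\supp P$.

Thus $R=\alpha P-P$ is a solid projection. Its core agrees with $n\Omega$ up to a thin set, and its support lies in an annulus $c_1n\le|\xi|\le c_2n$ with fixed $c_1,c_2>0$. Since $P$ has compact support and equals $1$ near $0$, the projections $\alpha^jR$, $j\in\Z$, are mutually orthogonal and sum to the identity. Moreover,
$$
[R]=(\alpha-1)\Theta(x)=\Theta(L(A)\omega)=(0,L).
$$

Let $Q$ be a $\Gamma_0$-filler of $R$ as in Lemma \ref{l:filler}, with $\ell^d=o(N)$. Then $[R-Q]=\theta_{\Gamma_0}(L-\rank Q)$ in $\calK$. An equality in $\calK$ is an equivalence after adding some projection in $\calJ$ to both sides. By Lemma \ref{l:thin}(b) this projection can be enlarged to a free $\Gamma_0$-periodic one. Hence there is $s=o(N)$ such that the sum of $R-Q$ and a free thin projection of rank $s$ is equivalent to a free thin projection of rank $L-\rank Q+s$. We increase $s$ to a multiple of $\ell^d$, remove $s/\ell^d$ boxes from $Q$, and call the resulting filler $Q$ again. Now there is $V\in\calJ$ with
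$$
V^*V=R-Q,\qquad VV^*=E,
$$
where $E$ is a free $\Gamma_0$-periodic projection of rank $L-\rank Q$. By Lemma \ref{l:thin}(c) we may take its support disjoint from that of $Q$.

The projection $G=Q+E$ is free of rank $L$, and $Q+V$ is a partial isometry from $R$ to $G$. Therefore
$$
\mathbf U:L^2\to\calH:=\bigoplus_{j\in\Z}\alpha^j(G)L^2,\qquad\mathbf Uf=\big(\alpha^j(Q+V)f\big)_{j\in\Z},
$$
is unitary. Here $\calH$ is an external direct sum. If $O$ is a core of $Q$, then $\mathbf U$ maps $L^2(B^jO)$ identically onto the copy of this space in the $j$-th summand.

\smallskip
\emph{Step 3: Linearization.} Choose a smooth $\varphi$ with thin support in $\{|\xi|\ge c_1n/2\}$ and $\varphi=1$ on $\supp(R-Q)$. Only boundedly many dilates $B^j\supp\varphi$ meet $n\Omega$. So there is a thin set $Z$ such that $n\Omega\setminus Z$ is contained in $O$ and misses all these dilates. Proposition \ref{p:factor} gives
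$$
V=\sum_\sigma X_0^\sigma X_1^\sigma\cdots X^\sigma_{k_\sigma},
$$
with scales $j_i^\sigma$ and sets $Z_i^\sigma$. As $V=EV\varphi$, we may assume that $X_0^\sigma=EX_0^\sigma$ and $X_{k_\sigma}^\sigma=X_{k_\sigma}^\sigma\varphi$. Define
$$
C=Q+\sum_\sigma\Big(X_0^\sigma-\sum_{i=1}^{k_\sigma}\alpha^{-j_i^\sigma}(X_i^\sigma)\Big).
$$
This operator is $\Gamma_0$-periodic. It satisfies $GC=C$, since $\alpha^{-j_i^\sigma}(X_i^\sigma)$ maps into $L^2(O)$. It also annihilates all functions that vanish on a certain compact subset of $\R^d\setminus\{0\}$. Hence $\mathbf Cf=(\alpha^j(C)f)_{j\in\Z}$ defines a bounded operator $\mathbf C:L^2\to\calH$. We claim that it is invertible.

The sets $B^jZ_i^\sigma$ are pairwise disjoint, because the sets $B^j\Omega$ are. Let $\calL''$ be the orthogonal sum of all the spaces $L^2(B^jZ_i^\sigma)$, and let $\calL'$ be its orthogonal complement. Put $\calH'=\mathbf U\calL'$, and identify $\mathbf U\calL''$ with $\calL''$. Thus $L^2(B^jZ_i^\sigma)$ sits in the summand of $\calH$ with index $j+j_i^\sigma$. As a map from $\calL'\oplus\calL''$ to $\calH'\oplus\calL''$,
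$$
\mathbf C=\begin{pmatrix}\mathbf a&\mathbf b\\-\mathbf c&1-\mathbf n\end{pmatrix}.
$$
The entries collect the following operators, over all $j$ and $\sigma$. The entry $\mathbf a$ consists of the $\alpha^jQ$, the entry $\mathbf b$ of the $\alpha^jX_0^\sigma$, and the entry $\mathbf c$ of the $\alpha^jX^\sigma_{k_\sigma}$. The last ones vanish on $\calL''$ by the choice of $Z$. The entry $\mathbf n$ consists of the maps
$$
\alpha^jX_i^\sigma:L^2(B^jZ_{i+1}^\sigma)\to L^2(B^jZ_i^\sigma),\qquad1\le i<k_\sigma,
$$
so it is nilpotent. The Schur complement of $1-\mathbf n$ is
$$
\mathbf a+\mathbf b(1-\mathbf n)^{-1}\mathbf c=\Big(\alpha^j\Big(Q+\sum_\sigma X_0^\sigma\cdots X_{k_\sigma}^\sigma\Big)\Big)_{j\in\Z}\Big|_{\calL'}=\mathbf U|_{\calL'} .
$$
It is unitary from $\calL'$ onto $\calH'$, and the claim follows.

\smallskip
\emph{Step 4: The generators.} Let $F_1,\dots,F_L$ be a frame of $G$ and put $\wh{\psi^l}=C^*F_l\in C_c^\infty(\R^d\setminus\{0\})$. Since $C$ commutes with the $\epsilon_k$,
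$$
\langle f,D^j\epsilon_k\wh{\psi^l}\rangle=\langle\alpha^j(C)f,D^j\epsilon_kF_l\rangle .
$$
For each $j$, the functions $D^j\epsilon_kF_l$ form an orthonormal basis of $\alpha^j(G)L^2$. So the analysis operator of $\calW(A,\Psi)$ is $\mathbf C$ up to unitary maps, and $\calW(A,\Psi)$ is a Riesz basis. This holds for all sufficiently large $N$, which proves the first assertion.

For the second, fix $N$ and write $\psi^l=\Delta\Phi^l$ with Schwartz functions $\Phi^l$. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and replace $\psi^l$ by $\Delta(\chi(\cdot/\rho)\Phi^l)$. Given $\varepsilon>0$, for large $\rho$ the Fourier transform $h$ of the difference satisfies $|h(\xi)|\le\varepsilon\min\{|\xi|^2,|\xi|^{-d-1}\}$. By periodization and the Cauchy-Schwarz inequality, the Bessel bound of $\{D^j\epsilon_kh\}$ is at most
$$
\sup_\xi\sum_{j\in\Z}|h(B^{-j}\xi)|\cdot\sup_\xi\sum_{m\in\Z^d}|h(\xi+m)|=O(\varepsilon^2).
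$$
For small $\varepsilon$ the analysis operator remains invertible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples} and Theorem \ref{t:simple}]
Clearing denominators shows that $L(A)<\infty$ if and only if $\omega$ lies in the image of $\beta-1$ on $\ext^dM\otimes\Q$.

(a) For rational $A$ this space is $\Q\omega$, and $\beta$ is multiplication by $q=|\det A|>1$. For integral $A$ we have $\ext^dM=\Z[1/q]\,\omega$, so the group in \eqref{e:LA} is $\Z/(q-1)\Z$, generated by $\omega$.

(b) Let $p_i$ be the minimal polynomial of $a_i$, with $p_i=0$ if $a_i$ is transcendental. We have $M=\bigoplus_i\Z[a_i^{\pm1}]e_i$. So $\ext^dM\otimes\Q$ has the direct summand
$$
\Q[t_1^{\pm1},\dots,t_d^{\pm1}]\big/\big(p_1(t_1),\dots,p_d(t_d)\big),
$$
and this summand and its natural complement are $\beta$-invariant. In it, $\omega=1$ and $\beta$ is multiplication by $t_1\cdots t_d$. By the Nullstellensatz, $t_1\cdots t_d-1$ is a unit if and only if the equations $p_i(b_i)=0$ and $b_1\cdots b_d=1$ have no common complex solution. If some $p_i$ is zero, a solution exists. This proves (b). Together with Theorems \ref{t:obstruction} and \ref{t:existence}, it also proves Theorem \ref{t:simple}.

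(c) Suppose that $\sum_iq_i(B)e_i=0$ with integer Laurent polynomials $q_i$. By algebraic independence this holds for all invertible matrices $B$, and diagonal ones show that all $q_i=0$. Hence $M$ is a free $\Z[t^{\pm1}]$-module on $e_1,\dots,e_d$. The argument in (b) applies with all $p_i=0$ and $\beta=\pm t_1\cdots t_d$.

(d) By the Cayley-Hamilton theorem, $B+B^{-1}$ is the sum of $(1-1/\det B)B$ and a scalar matrix, so it is not scalar. After a change of basis we may therefore assume that $(B+B^{-1})e_1=e_2$. Then
$$
\omega=e_1\wedge Be_1-B^{-1}e_1\wedge e_1=(\beta-1)(B^{-1}e_1\wedge e_1).\qedhere
$$
\end{proof}

\begin{prob}\label{prob}
The construction needs many generators in order to find room for the routes in Proposition \ref{p:factor}, and Step 3 destroys orthogonality. Two questions remain.
\begin{enumerate}
\item For $d\ge2$ and $L(A)<\infty$, is there always a well-localized Riesz basis with exactly $L(A)$ generators?
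\item In general dimension, which further conditions on $A$ characterize the existence of a well-localized orthonormal basis? By Theorems \ref{t:classical} and \ref{t:simple}, the finiteness of $L(A)$ is not sufficient.
\end{enumerate}
\end{prob}

\end{document}
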